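\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\de}{\partial}

\begin{document}

\title{\bf Two-body contributions to the deuteron electric dipole moment in holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the $\theta$-induced electric dipole moment (EDM) of the deuteron in the
Witten--Sakai--Sugimoto model at large $N_c$ and large 't Hooft coupling $\lambda$,
including the two-body terms. The existing holographic estimate omits these terms and
equates the deuteron EDM with $d_p+d_n$. We find three changes. The soliton spins carry
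only half of the deuteron spin, so the one-body term is $(d_p+d_n)/2$. Meson exchange adds
a term of relative order $\lambda^{-1/2}$, which we obtain as an explicit sum over vector
mesons. For $m_u\neq m_d$ there is also a polarization term. We obtain it in closed form,
and its ratio to the one-body term scales as $\epsilon\,m_\pi^2N_c^3\lambda^{3/2}$, where
$\epsilon=(m_d-m_u)/(m_d+m_u)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $\theta$-term of QCD violates CP and gives hadrons and nuclei a permanent electric
dipole moment (EDM). The EDMs of light nuclei are targets of storage-ring experiments, and
a comparison with the neutron could identify the source of CP violation; see
Ref.~\cite{review} for a recent review.

The deuteron EDM $\DD_D$ has three parts. The one-body part comes from the EDMs of the
nucleons. The exchange part comes from CP-odd two-body currents. The polarization part
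arises when a CP-odd force mixes the deuteron with states of opposite parity. All three have
been studied with meson-exchange models, sum rules and chiral effective theory
\cite{Lebedev,Liu,deVries,Bsaisou}. For the $\theta$-term the polarization part needs
isospin breaking, but it is not negligible.

The Witten--Sakai--Sugimoto (WSS) model \cite{Witten,SS} describes the nucleons, their
binding and their CP-odd couplings with one action. Baryons are instantons of size
$\rho\sim\lambda^{-1/2}$ \cite{Hata,HSS,BS}, and in the deuteron two of them sit at a
distance $R$ of order one \cite{Baldino}. The isovector nucleon EDM was computed in
Ref.~\cite{NEDM}. Bartolini, Bolognesi and Gudnason \cite{BBG} computed the isoscalar part
$\Delta_N=(d_p+d_n)/2$ numerically and concluded that $\DD_D=2\Delta_N$. They took the
deuteron to be an S-wave, conjectured that the exchange part is subleading at large
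$\lambda$, and left out the polarization part by setting $m_u=m_d$. To our knowledge neither
two-body part has since been computed in the model.

Here we compute both, and we correct the weight of the one-body part. The result is
\begin{equation}\label{main}
\DD_D=\frac{d_p+d_n}{2}
+\frac{5c_\sigma}{384\pi}\,\frac{e\theta\,m_\pi^2\rho^7}{N_cR}\,\big[10\,\PP(R)-1\big]
-\frac{c_\sigma}{10\pi}\,e\theta\,\epsilon\,N_c^2m_\pi^4\rho^3R ,
\end{equation}
in units $M_{\rm KK}=1$. Here $c_\sigma\simeq1.104$, $R\simeq2.059$, and $\PP(R)\simeq0.30$
is the mode sum \eqref{defP}. We also evaluate the first term to the accuracy of the second,
in Eq.~\eqref{DeltaN}.

Some ingredients are known. The effects of quark masses on the soliton were studied in
Refs.~\cite{HHH,BN,massive}. Mixing of the pion with the $\eta$ is a familiar source of the
isovector CP-odd force \cite{Lebedev,Bsaisou}, whose operator structure is the leading one
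at large $N_c$ \cite{Samart}. The dumbbell picture of the deuteron appears in
Refs.~\cite{LMS,Forest}. The need to separate the acceleration of a soliton from its
response to an electric field was discussed in Ref.~\cite{BC}.

Our method avoids solving for the $\theta$-deformed soliton. We solve instead for the
response to an electric field at $\theta=0$, in a frame that accelerates with the system.
The problem is then elementary in the cores and linear outside them. The derivation is a
matched asymptotic expansion of the Yang--Mills--Chern--Simons action, and error estimates
are given up to logarithms.

Section~\ref{s2} sets up the model and defines the EDM of a charged state.
Section~\ref{s3} gives the response of one soliton, and Section~\ref{s4} the CP-odd
interaction of two. In Section~\ref{s5} we evaluate these terms in the deuteron state, and
Section~\ref{s6} discusses the result. Appendix~\ref{A} contains integrals and sum rules.
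Appendix~\ref{B} fixes the sign of the tensor force.

\section{Holographic QCD, solitons and EDM}\label{s2}

\subsection{Effective action}

The flavor field is $\mathcal A=\frac12(\hA+A^a\tau^a)$, with
$\mathcal F=d\mathcal A+i\mathcal A\wedge\mathcal A$. The index $M$ runs over $1,2,3,z$.
We write $\mathcal B_i=\frac12\epsilon_{ijk}\mathcal F_{jk}$ and
$\mathcal C_i=\mathcal F_{zi}$, and use the boundary metric $-N^2dt^2+d\vec x^{\,2}$ with
\begin{equation}
N=1+\vec g\cdot\vec x .
\end{equation}
This is flat space seen from a frame with acceleration $\vec g$. For stationary fields the
massless WSS Lagrangian \cite{SS} is
\begin{equation}\label{L}
L=\kappa\int d^3x\,dz\,\tr\Big[N^{-1}\big(h\mathcal F_{0i}^2+k\mathcal F_{0z}^2\big)
-N\big(h\mathcal B_i^2+k\mathcal C_i^2\big)
-\gamma\,\mathcal A_0\{\mathcal B_i,\mathcal C_i\}\Big],
\end{equation}
where
\begin{equation}
k=1+z^2,\qquad h=k^{-1/3},\qquad \kappa=\frac{\lambda N_c}{216\pi^3},\qquad
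\gamma=\frac{N_c}{8\pi^2\kappa}=\frac{27\pi}{\lambda}.
\end{equation}
The last term in \eqref{L} is the Chern--Simons term. The pion decay constant is given by
$f_\pi^2=4\kappa/\pi$. The pseudoscalar mesons are contained in the holonomy
\begin{equation}
{\rm P}\,e^{-i\int\mathcal A_zdz}=e^{i\varphi}U,\qquad U=U_0+iU_a\tau^a .
\end{equation}

\subsection{Baryons as solitons}

We recall the solution of Refs.~\cite{Hata,HSS}. Let $\xi^2=r^2+z^2$,
$\Lambda=\xi^2+\rho^2$, $s=\sqrt{r^2+\rho^2}$ and $P=z-i\vec x\cdot\vec\tau$. For
$\xi\ll1$ the baryon is the BPST instanton
\begin{equation}
A_M=-i\frac{\xi^2}{\Lambda}\,\frac P\xi\,\de_M\frac{P^\dagger}{\xi},\qquad
B_i=C_i=\frac{2\rho^2}{\Lambda^2}\tau^i,\qquad \rho^2=\sqrt{\frac65}\,\gamma .
\end{equation}
Its mass is $M=8\pi^2\kappa$ and its moment of inertia is $\II=4\pi^2\kappa\rho^2$.

We describe its orientation $\mathbf a\in SU(2)$ by the rotation matrix $X$ defined by
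$\mathbf a\tau^i\mathbf a^{-1}=X^{ia}\tau^a$, and set
$\mathbf a^{-1}\dot{\mathbf a}=\frac i2\vec\chi\cdot\vec\tau$. Spin and isospin are
\begin{equation}\label{IJ}
\vec J=\II\vec\chi,\qquad I^a=-J^iX^{ia}.
\end{equation}
In the body frame the spinning soliton is stationary, with
\begin{gather}
A_0=\frac{Y}{2\Lambda},\qquad Y=P\,(\vec\chi\cdot\vec\tau)\,P^\dagger,\qquad
D_MA_0=\frac{\rho^2}{2\Lambda^2}\,\de_MY,\label{A0}\\
\hA_i=-\frac{\gamma\rho^2}{2\Lambda^2}\big(\vec\chi\times\vec x-z\vec\chi\big)_i,\qquad
\hA_z=-\frac{\gamma\rho^2}{2\Lambda^2}\,\vec\chi\cdot\vec x .\label{hA}
\end{gather}
With $\alpha=\pi r/s$ and $b=\pi\gamma\rho^2/8$, the holonomy is
\begin{equation}\label{hol}
U_0=-\cos\alpha,\qquad U_a=-\sin\alpha\;\hat x^iX^{ia},\qquad
\varphi=b\,\frac{\vec\chi\cdot\vec x}{s^3}.
\end{equation}

\subsection{Quark masses and the $\theta$-term}

The mass term \cite{AK} and the topological term add to the Lagrangian density
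\begin{equation}
c\tr\big[\mathsf m\,e^{i\varphi}U+{\rm h.c.}\big]-\frac{\chi_g}{2}(\theta-2\varphi)^2,
\qquad \mathsf m=m(1-\epsilon\tau^3).
\end{equation}
They give $f_\pi^2m_\pi^2=4cm$ and the Witten--Veneziano mass
$m_\eta^2=4\chi_g/f_\pi^2=2\lambda^2/(27\pi^2N_c)$. We work in the probe regime
\begin{equation}\label{regime}
1\ll\lambda^2\ll N_c,\qquad m_\pi\ll m_\eta\ll1,
\end{equation}
to first order in $\theta$ and in $\epsilon$. Each coefficient is computed at leading order
in $1/N_c$.

In the vacuum the holonomy has phases $\phi_u,\phi_d$ with $\phi_u+\phi_d=\theta$ and
$m_u\phi_u=m_d\phi_d$. Rotating them away replaces $\mathsf m$ by
$\mathsf m+im\theta/2$, and the topological term cancels the vacuum tadpole of $\varphi$.
From now on $\varphi$ and $U$ are measured from this vacuum. For small $\varphi$,
\begin{equation}\label{Lm}
L_m=f_\pi^2\int d^3x\,N\Big\{m_\pi^2\Big[U_0-1+\epsilon\,\varphi\,U_3
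+\frac\theta2\,\varphi\,(1-U_0)\Big]-\frac12m_\eta^2\varphi^2\Big\}.
\end{equation}
We call the term proportional to $\theta$ in this expression $L_\theta$. The first term
gives the nucleon sigma term \cite{HHH},
\begin{equation}\label{Sigma}
\Sigma=f_\pi^2m_\pi^2\int d^3x\,(1-U_0)=16\,c_\sigma\,\kappa\,m_\pi^2\rho^3,
\qquad c_\sigma\simeq1.104 .
\end{equation}
Reversing the orientation of $z$ reverses $\theta$. Only the relative signs of our results
are independent of this convention.

\subsection{EDM of a charged state}\label{s24}

The dipole moment of a state at rest, with charge $eQ$ and mass $M_{\rm tot}$, is measured
from its center of energy:
\begin{equation}\label{defD}
\vec\DD=e\int d^3x\;\vec x\,\Big\langle J^0_{\rm em}-\frac{Q}{M_{\rm tot}}T^{00}\Big\rangle .
\end{equation}
An electric field $\vec E$ couples to $\vec x\,J^0_{\rm em}$, and $\vec g$ couples to
$\vec x\,T^{00}$. If we set $\vec g=eQ\vec E/M_{\rm tot}$, the net force vanishes and the
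energy shifts by $-\vec\DD\cdot\vec E$.

The EDM is therefore a mixed derivative of the energy with respect to $\theta$ and
$\vec E$. We take the derivative with respect to $\vec E$ first. At first order in the quark
mass,
\begin{equation}\label{recip}
\vec\DD\cdot\vec E=\text{the term linear in $\vec E$ in }\langle L_\theta\rangle ,
\end{equation}
where the right-hand side is evaluated in the massless theory.

The isovector part of the field does not contribute to \eqref{recip} for $I=0$, nor to the
average over proton and neutron. In both cases the background is
\begin{equation}\label{bg}
\hA_0^{\rm ext}=-\frac{e\vec E\cdot\vec x}{N_c},\qquad
\vec g=\frac{e\vec E}{2M}=\frac{e\gamma\vec E}{2N_c}.
\end{equation}
With it, the terms of \eqref{L} that contain only spatial components become
\begin{equation}\label{Lmag}
-\kappa\int d^3x\,dz\,\tr\Big[N\big(h\mathcal B_i^2+k\mathcal C_i^2\big)
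-2\,\vec g\cdot\vec x\;\mathcal B_i\mathcal C_i\Big].
\end{equation}

\section{Perturbing the baryon with an electric field}\label{s3}

We work to first order in $\vec g$ and in the velocities.

\subsection{The core}

For $h=k=1$ the bracket in \eqref{Lmag} equals
$N(\mathcal B_i-\mathcal C_i)^2+2\mathcal B_i\mathcal C_i$. The last term is topological.
Hence the BPST instanton remains a solution in the accelerated frame, and $U$ is unchanged.

Curvature and the Coulomb self-field correct this at relative order $1/\lambda$. A polar
vector $\vec g$ cannot excite the size, the $z$-position or the orientation of a single
soliton, and the force on the translation mode has been cancelled. So no soft mode enhances
these corrections.

The Gauss law is $D_M(N^{-1}D_MA_0)=0$. The correction to \eqref{A0} thus obeys
$D^2\delta A_0=\rho^2H/(2\Lambda^2)$, where $H=\vec g\cdot\nabla Y$ is linear in the
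coordinates. Since $Y$ is invariant under the combined rotation and gauge transformation
that preserves the instanton, $H$ has total spin $1/2$. On such functions the radial form of
the Laplacian \cite{tHooft} is
\begin{equation}
D^2\big[u(\xi^2)H\big]=\Big(4\xi^2u''+12u'+\frac{8\rho^2}{\Lambda^2}\,u\Big)H .
\end{equation}
For $u=1/\Lambda$ the bracket is $-4/\Lambda^2$. The regular decaying solution is therefore
\begin{equation}\label{dA0}
\delta A_0=-\frac{\rho^2}{8\Lambda}\,\vec g\cdot\nabla Y .
\end{equation}

The equation for $\hA_z$ is
$\de_i\big[N\widehat C_i-\vec g\cdot\vec x\,\widehat B_i+\gamma\tr(A_0B_i)\big]=0$.
Integrating over $z$ and using $\int dz\,\widehat C_i=2\de_i\varphi$ gives
\begin{equation}\label{corephi}
\de_i\Big[2N\de_i\varphi+\gamma\int dz\,\tr(A_0B_i)\Big]=g_i\int dz\,\widehat B_i .
\end{equation}
At order $\vec g$ we need only the average over spheres, denoted by a bar. Three facts
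determine it:
\begin{itemize}
\item Write $Y=Y_i\tau^i$. Up to terms odd in $z$,
$Y_i=(z^2-r^2)\chi_i+2x_i\,\vec\chi\cdot\vec x$, so that
$x_i\,\vec g\cdot\nabla Y_i=2r^2\,\vec g\cdot\vec\chi$.
\item $\int dz\,\Lambda^{-3}=3\pi/(8s^5)$.
\item Eq.~\eqref{hA} gives $\int dz\,\hA_i=-2b\,(\vec\chi\times\vec x)_i/s^3$.
\end{itemize}
Integrating \eqref{corephi} over a ball of radius $r$ then yields
\begin{equation}
2\,\de_r\overline{\delta\varphi}
=b\,\vec g\cdot\vec\chi\,\Big[-\frac{2r(\rho^2-2r^2)}{3s^5}+\frac{3\rho^2r}{s^5}
-\frac{4r}{3s^3}\Big]
=b\,\vec g\cdot\vec\chi\;\frac{\rho^2r}{s^5}.
\end{equation}
The three terms come from $N$, from \eqref{dA0} and from $\widehat B_i$. We integrate once
and add the average of $\vec g\cdot\vec x\,\varphi$:
\begin{equation}\label{inner}
\overline{N\varphi}=b\,\vec g\cdot\vec\chi\,\Big[\frac{2r^2-\rho^2}{6s^3}+\beta_0\Big].
\end{equation}
The constant $\beta_0$ is fixed by the outer region.

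\subsection{The tail}

For $\xi\gg\rho$ the fields are weak \cite{HSS,BS}. Let $A$ denote either $\hA$ or one of
the $A^a$, and let $\Pi=-\frac12\int A_zdz$ denote the corresponding $\varphi$ or $U_a$. A
soliton at $\vec x_j$ acts as the point source
\begin{equation}\label{src}
L_{\rm src}=\kappa N_j\,\vec\mu_j\cdot(\vec B-\vec C)\Big|_{(\vec x_j,0)},\qquad
\mu^a_i=4\pi^2\rho^2X^{ia},\qquad \widehat\mu_i=-\frac{\gamma}{4\kappa}J^i ,
\end{equation}
where $N_j=N(\vec x_j)$. A moving soliton also has the convective coupling
$-\frac12N_c\,\dot x_j^i\hA_i$.

The factor $N_j$ converts to the proper time of the soliton, in terms of which
$\vec J_j=\II\vec\chi_j/N_j$. Any other dependence of the point source on $\vec g$ carries an
additional power of $\rho$. We verify the values of $\mu$ below.

Let $\psi_n(z)$ be the even normalizable solutions of $-(k\psi_n')'=m_n^2h\psi_n$, with
$\int h\psi_n^2dz=1$. They describe the $\rho$ and $\omega$ towers. Define
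\begin{equation}
\mathcal G=\sum_n\psi_n(z)\psi_n(0)\frac{e^{-m_nr}}{4\pi r},\qquad
\YY=\int\frac{dz}{k}\,\mathcal G=\sum_nw_n\frac{e^{-m_nr}}{4\pi r},\qquad
w_n=\psi_n(0)\int\frac{dz}{k}\psi_n .
\end{equation}
Near the source $\mathcal G\simeq1/(4\pi^2\xi^2)$. At $\vec g=0$ the part of $A_i$ that is
even in $z$ is
\begin{equation}\label{Aeven}
\vec A=\nabla\mathcal G\times\vec\mu-4\pi^2\gamma\,\mathcal G\,\dot{\vec x}_j ,
\end{equation}
where the last term is present only for $\hA$.

The equation for $A_z$ that follows from \eqref{Lmag} and \eqref{src} is
\begin{equation}
\de_i\big[NkC_i-\vec g\cdot\vec x\,B_i+N_j\mu_i\,\delta^3(\vec x-\vec x_j)\delta(z)\big]=0 .
\end{equation}
Dividing by $k$ and integrating over $z$ isolates the pseudoscalar:
\begin{equation}\label{outerPi}
2\,\de_i(N\de_i\Pi)=-N_j\,\vec\mu\cdot\nabla\delta^3(\vec x-\vec x_j)
+\vec g\cdot\int\frac{dz}{k}\,\vec B .
\end{equation}
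The last term is the anomalous photon coupling between a vector and a pseudoscalar meson.

Let $\vec r=\vec x-\vec x_j$. At $\vec g=0$ the solution is
\begin{equation}\label{Pi0}
\Pi^{(0)}=-\frac{\vec\mu\cdot\vec r}{8\pi r^3}.
\end{equation}
This reproduces the tails of $U_a$ and $\varphi$ in \eqref{hol}. The short-distance form
$\vec\mu\times\vec r/(2\pi^2\xi^4)$ of \eqref{Aeven} reproduces the tails of $\hA_i$ and of
the singular-gauge instanton. This confirms \eqref{src}.

To first order in $\vec g$ we have
\begin{equation}
\de_i(N\de_i\Pi)=N^{1/2}\nabla^2(N^{1/2}\Pi),\qquad
N^{-1/2}N_j\,\vec\mu\cdot\nabla\delta^3
=N_j^{1/2}\,\vec\mu\cdot\nabla\delta^3+\tfrac12\,\vec g\cdot\vec\mu\;\delta^3 .
\end{equation}
Let $\ZZ(r)$ be the decaying solution of $\nabla^2\ZZ=\YY$. The solution of \eqref{outerPi}
is then
\begin{align}
N\Pi&=\sqrt{NN_j}\;\Pi^{(0)}+\Pi^{(1)},\label{NPi}\\
\Pi^{(1)}&=\frac{\vec g\cdot\vec\mu}{16\pi r}
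+\frac12\Big[(\vec g\cdot\nabla)(\vec\mu\cdot\nabla)\ZZ-\vec g\cdot\vec\mu\;\YY\Big]
-2\pi^2\gamma\,\ZZ'\;\vec g\cdot(\hat r\times\dot{\vec x}_j).\label{Pi1}
\end{align}
As a check, take the flat kernels $\YY=1/(4\pi r)$ and $\ZZ=r/(8\pi)$ and a soliton at
rest. Then $\Pi=\Pi^{(0)}$, as the undeformed core requires.

By Gauss's theorem $\ZZ'=\PP/(8\pi)$, where
\begin{equation}\label{defP}
\PP(r)=\sum_nw_n\,p(m_nr),\qquad p(x)=\frac{2}{x^2}\big[1-(1+x)e^{-x}\big].
\end{equation}
For $\vec\mu$ parallel to $\vec r$ we use $\ZZ''-\YY=-2\ZZ'/r$, and \eqref{Pi1} reduces to
\begin{equation}\label{Pilong}
\Pi^{(1)}=\frac{1-2\PP}{16\pi r}\,\vec g\cdot\vec\mu
-\frac{\pi\gamma\PP}{4}\,\vec g\cdot(\hat r\times\dot{\vec x}_j).
\end{equation}

\subsection{The one-body operator}

The spherical average of \eqref{NPi} about the source is
$\vec g\cdot\vec\mu\,[1/(24\pi r)-\YY/3]$. Appendix~\ref{A} shows that $\sum w_n=1$, so
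\begin{equation}
4\pi\YY=\frac1r-\bar m+O(r),\qquad \bar m=\sum_nw_nm_n .
\end{equation}
Since $\widehat\mu_i=-8\pi b\chi_i$, the average for $\rho\ll r\ll1$ is
$b\,\vec g\cdot\vec\chi\,[1/(3r)-2\bar m/3]$. The $1/r$ term agrees with \eqref{inner}, and
the constant gives $\beta_0=-2\bar m/3$.

We insert \eqref{inner} into $L_\theta$ and use \eqref{bg} and
$f_\pi^2b/\II=\gamma/(8\pi^2)$. The result is $L_\theta=2\Delta_N\,\vec E\cdot\vec J$, with
\begin{equation}\label{DeltaN}
\Delta_N=\DD_0\big[c_0-4c_\sigma\bar m\rho+O(\rho^2)\big],\qquad
\DD_0=\frac{e\theta m_\pi^2\gamma^2\rho^2}{96\pi N_c}
=\frac{5\,e\theta\,m_\pi^2\rho^6}{576\pi N_c}.
\end{equation}
The integral $c_0\simeq0.352$ is evaluated in Appendix~\ref{A}. The region $r\sim1$, where
$1-U_0=O(\rho^4)$, contributes directly only to the remainder.

The scaling of $\DD_0$ agrees with that stated in the conclusion of Ref.~\cite{BBG}. We do
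not compare the coefficient with their numerical value. Their Ansatz contains the
translation $\delta A_M\propto\chi^iF_{iM}$, which changes the dipole moment of a charged
soliton, and they do not impose the subtraction in \eqref{defD}.

\section{CP-odd interaction of two solitons}\label{s4}

We place the solitons at $\vec x_{1,2}=\pm\vec R/2$, with $R=O(1)$. Angular momenta are of
order one. Hence $\chi\sim1/N_c$, while the orbital velocity is of order $\rho^2\chi$,
because $\II/(MR^2)\sim\rho^2$.

\subsection{Equal quark masses}\label{s41}

We count powers of $\rho$ in $\int d^3x\,N\varphi(1-U_0)$. The one-body term is of order
$\rho^6\chi g$. A core has volume $\rho^3$, and inside it $\varphi\sim\rho^2\chi$. The other
soliton produces there the fields
\begin{equation}
A_M\sim\rho^2,\qquad \hA_0\sim\rho^2,\qquad A_0\sim\rho^2\chi,\qquad \hA_M\sim\rho^4\chi .
\end{equation}

Two effects are of order $\rho^7\chi$. The first is the external value $\varphi^{\rm ext}$,
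which multiplies $\Sigma$. The second is the external pion field $U_a^{\rm ext}$. On the
scale of the core it is a constant chiral rotation. This is a symmetry of the massless
theory, which leaves $\varphi$ unchanged and gives $\delta U_0=-U_a^{\rm ext}U_a$.

All other effects are of order $\rho^8\chi$ or smaller:
\begin{itemize}
\item Between the cores, $\varphi\sim\rho^4\chi$ and $1-U_0\sim\rho^4$.
\item An external $F_{0M}\sim\rho^2\chi$ induces $\varphi\sim\gamma\rho F_{0M}\sim\rho^5\chi$
in the core. The $z$-position of the core is shifted by $O(\rho^4)$, and its motion induces
a $\varphi$ of the same order $\rho^5\chi$.
\item The size and the angular velocity change by a relative amount $O(\rho^2)$. This
preserves spherical symmetry and only rescales the one-body term.
\item The external field strength changes the shape of the core by a relative amount
$O(\rho^4)$.
\item Orbital motion gives no $\varphi$ in the core at $\vec g=0$. At order $\vec g$ it gives
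a term proportional to $\vec g\cdot(\hat r\times\dot{\vec x}_j)$, with zero spherical
average.
\end{itemize}

To evaluate the chiral rotation we note that $\alpha'=\pi\rho^2/s^3$. An integration by
parts gives
\begin{equation}
\int dr\,\frac{r^3}{s^3}\sin\alpha=\frac{3}{\pi\rho^2}\int dr\,r^2(1+\cos\alpha).
\end{equation}
Together with \eqref{IJ} and \eqref{hol}, this implies
$f_\pi^2m_\pi^2\int d^3x\,\varphi\,U_a=\gamma\Sigma I^a/(8\II)$. The two-body part of
$L_\theta$ is therefore
\begin{equation}\label{L2}
L_\theta^{(2)}=\frac{\theta\Sigma}{2}\sum_{j=1,2}N_j
\Big[\varphi^{\rm ext}+\frac{\gamma}{8\II}\,I_j^aU_a^{\rm ext}\Big]_{\vec x_j}.
\end{equation}
The same integral multiplies $\epsilon$ in \eqref{Lm}. There it gives
$M_n-M_p=\epsilon\gamma\Sigma/(8\II)$, the quantity computed in Ref.~\cite{BN}. So the
second term of \eqref{L2} is the coupling $\bar g^{(0)}_{\pi NN}$, with its usual relation to
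the mass splitting.

For total isospin zero, \eqref{IJ} gives $I_1^aX_2^{ia}=J_2^i$, and likewise with
$1\leftrightarrow2$. The two sources in \eqref{src} then enter \eqref{L2} only through
\begin{equation}
\widehat\mu_{2,i}+\frac{\gamma}{8\II}\,I_1^a\mu^a_{2,i}
=\Big(-\frac14+\frac18\Big)\frac\gamma\kappa\,J_2^i=-\frac{\gamma}{8\kappa}\,J_2^i .
\end{equation}
Pion exchange thus cancels half of the spin-dependent $\eta$ exchange.

We now use \eqref{NPi}, with $N_1N_2=1$ to first order. The orbital angular momentum is
$\vec L=\frac12M\vec R\times\dot{\vec R}$. The term that does not contain $\vec g$ explicitly
is
\begin{equation}\label{L20}
L_\theta^{(2,0)}=-\frac{\theta\gamma\Sigma}{128\pi\kappa R^2}\,
(\vec J_1-\vec J_2)\cdot\hat R .
\end{equation}
For spins along $\hat R$, Eq.~\eqref{Pilong} gives the term linear in $\vec g$:
\begin{equation}\label{L21}
L_\theta^{(2,1)}=\frac{\theta\gamma\Sigma}{256\pi\kappa R}\;
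\vec g\cdot\Big[(2\PP-1)(\vec J_1+\vec J_2)+8\PP\,\vec L\Big].
\end{equation}
The orbital current contributes at the same order as the spins.

\subsection{Unequal quark masses}

In \eqref{Lm} both $\epsilon$ and $\theta$ multiply sources for $\varphi$. Exchange of
$\varphi$ between them gives a static CP-odd potential of order $\epsilon\theta m_\pi^4$.

The field sourced by $\epsilon$ obeys
$(-\nabla^2+m_\eta^2)\varphi_\epsilon=\epsilon m_\pi^2U_3$. At distances of order one it is
determined by the pion tail $U_3=-\frac\pi2\rho^2\,\hat r^iX^{i3}/r^2$:
\begin{equation}
\varphi_\epsilon=-\frac\pi4\,\epsilon m_\pi^2\rho^2\,p(m_\eta r)\;\hat r^iX^{i3}.
\end{equation}
Here $p$ is the function in \eqref{defP}. In the regime \eqref{regime}, $p\to1$.

The self-interaction of a single soliton vanishes by parity. The other core couples to
$\varphi_\epsilon$ with strength $\theta\Sigma/2$. Define the unit isovectors
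$n_j^a=\hat R^iX_j^{ia}$. The potential is
\begin{equation}\label{V1}
V_\epsilon=-v\,(n_1^3-n_2^3),\qquad
v=\frac\pi8\,\epsilon\theta\,\Sigma\,m_\pi^2\rho^2\,p(m_\eta R).
\end{equation}
Its relative corrections are $O(\rho)$. They come from the tail of $1-U_0$ and from the cross
terms between the two pion clouds.

As a check, let $m_\eta R\gg1$. Then \eqref{V1} is one-pion exchange with
$|\bar g^{(1)}_{\pi NN}|=|\epsilon\theta|\,\Sigma\,m_\pi^2/(2f_\pi m_\eta^2)$. This is the
sigma-term contribution known from chiral perturbation theory \cite{Bsaisou}.

\section{From the solitons to the deuteron}\label{s5}

\subsection{The deuteron state and its spin}

Write the relative orientation as $\mathbf a_1^{-1}\mathbf a_2=q_0+i\vec q\cdot\vec\tau$.
We take the following from Ref.~\cite{Baldino}. The two-soliton potential is of order
$N_c/\lambda$. It has its minimum, isolated up to symmetries, at
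\begin{equation}\label{min}
q_0=0,\qquad \vec q\cdot\hat R=0,\qquad R\simeq2.059 .
\end{equation}
Quantization of the zero modes gives a deuteron with $I=0$, $J=1$ and wave function
$\Psi\propto\vec\varepsilon\cdot\vec q$, where $\vec\varepsilon$ is its polarization. This
is the state used in ``Approach 1'' of Ref.~\cite{BBG}. Vibrations of the relative
orientation have frequencies of order $\lambda^{-1/2}\gg1/\II$, so they are frozen in the
regime \eqref{regime}.

Choose body axes $e_1=\hat R$, $e_3=\vec q$ and $e_2=e_3\times e_1$, and let $\vec\Omega$
be their angular velocity. Let $\mathsf O={\rm diag}(-1,-1,1)$ in this basis. Then
$X_2=\mathsf OX_1$, and in particular $n_2=-n_1\equiv-n$. A general motion has
$\vec\chi_1=\vec\Omega+\vec\omega$ and $\vec\chi_2=\vec\Omega+\mathsf O\vec\omega$, where
$\vec\omega$ is the isorotation. The kinetic energy is
\begin{equation}
T=\II\big[\Omega_1^2+\Omega_2^2+\omega_1^2+\omega_2^2+(\Omega_3+\omega_3)^2\big]
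+\frac{MR^2}{4}\big(\Omega_2^2+\Omega_3^2\big).
\end{equation}
By \eqref{IJ}, $I_1^a\pm I_2^a=-X_1^{ia}(\vec J_1\pm\mathsf O\vec J_2)^i$, where
\begin{equation}\label{body}
\vec J_1+\mathsf O\vec J_2=2\II\,(\omega_1,\omega_2,\omega_3+\Omega_3),\qquad
\vec J_1-\mathsf O\vec J_2=2\II\,(\Omega_1,\Omega_2,0).
\end{equation}

From here on $\vec J$ is the total angular momentum, and $K=\hat R\cdot\vec J=2\II\Omega_1$.
The transverse moments of inertia are larger than $\II$ by a factor of order $\lambda$, so
$\II\Omega_{2,3}=O(1/\lambda)$. Up to such corrections,
\begin{equation}\label{rigid}
H=\frac{I^2+K^2}{4\II},\qquad I_1^a-I_2^a=-K\,n^a .
\end{equation}
For $I=0$ the first vector in \eqref{body} vanishes, and
\begin{equation}\label{spins}
\vec J_1=\vec J_2=\tfrac12K\hat R,\qquad \vec L=\vec J-K\hat R .
\end{equation}

The operator $K$ rotates $\vec q$ about $\hat R$. Since $\vec q\perp\hat R$, we have
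$K^2\Psi=\Psi$. The projection theorem for $J=1$ now gives
\begin{equation}\label{half}
\langle\vec J_1+\vec J_2\rangle=\langle K\hat R\rangle
=\frac{\langle K^2\rangle}{J(J+1)}\,\langle\vec J\rangle=\frac12\langle\vec J\rangle,
\qquad \langle\vec L\rangle=\frac12\langle\vec J\rangle .
\end{equation}

Ref.~\cite{BBG} inferred $\vec L=0$ from the large orbital moment of inertia. However, a
large moment of inertia makes orbital motion cheap. The transverse part of $\vec J$ is then
carried by the orbit and not by the spins.

We define $\DD_D$ by $\langle\vec\DD\rangle=\DD_D\langle\vec J\rangle$. The one-body
operator is $2\Delta_N(\vec J_1+\vec J_2)$, so
\begin{equation}\label{D1}
\DD_D^{\rm (1)}=\Delta_N=\frac{d_p+d_n}{2},
\end{equation}
with relative corrections $O(1/\lambda)$. This step does not use the value of $\Delta_N$.

\subsection{The exchange term}

By \eqref{spins} the spins lie along $\hat R$, so \eqref{L21} applies. Inserting
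\eqref{half},
\begin{equation}
\langle L_\theta^{(2,1)}\rangle
=\frac{\theta\gamma\Sigma}{512\pi\kappa R}\,(10\PP-1)\;\vec g\cdot\langle\vec J\rangle .
\end{equation}

There is one more possible term of this order. The interaction energy also has weight in the
accelerated frame, and this displaces the minimum \eqref{min}. The force and the stiffness
are both of order $N_c/\lambda$, so the displacement is $O(g)$. It could contribute through
\eqref{L20}.

To see that it does not, consider any motion with $I=0$. The condition $I_1=-I_2$, together
with $\vec\chi_j=N_j\vec J_j/\II$ and $N_1+N_2=2$, gives
\begin{equation}
\vec J_{1,2}=\II\big[\vec q\times\dot{\vec q}\mp(q_0\dot{\vec q}-\dot q_0\vec q)\big].
\end{equation}
Both $q_0$ and $\vec q\cdot\hat R$ are $O(g)$. To first order in $g$, therefore,
\begin{equation}
(\vec J_1-\vec J_2)\cdot\hat R=2\II\,q_0\;\vec q\cdot\frac{d\hat R}{dt}=O(g/\lambda).
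\end{equation}
The displacement contributes only to the remainder.

Using \eqref{Sigma} and \eqref{bg} we obtain
\begin{equation}\label{Dexc}
\DD_D^{\rm (exc)}=\DD_0\Big\{\frac{3c_\sigma\rho}{2R}\big[10\,\PP(R)-1\big]+O(\rho^2)\Big\}.
\end{equation}
This is the second term in \eqref{main}. It is subleading, as conjectured in
Ref.~\cite{BBG}, but only by a factor $\lambda^{-1/2}$.

\subsection{The polarization term}

The potential \eqref{V1} is an isovector. It contributes in second-order perturbation
theory, together with the isovector dipole coupling
$-\frac e2\vec E\cdot\vec R\,(I_1^3-I_2^3)$. By \eqref{rigid} their sum is
\begin{equation}
H'=\Big(\frac e2\,K\,\vec E\cdot\vec R-2v\Big)\,n^3 .
\end{equation}

This operator commutes with $K$. Acting on the deuteron it produces only states with $I=1$
and $K^2=1$. By \eqref{rigid}, all of them lie at the same excitation energy
$\delta=1/(2\II)$, up to relative corrections $O(1/\lambda)$. Vibrational states are
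suppressed by powers of $1/N_c$. The sum over intermediate states can therefore be done by
closure.

In an isosinglet, $\langle(n^3)^2\rangle=1/3$. The term of order $vE$ in the energy shift
$-\langle H'^2\rangle/\delta$ is
\begin{equation}
\frac{2evR}{3\delta}\;\vec E\cdot\langle K\hat R\rangle
=\frac{evR}{3\delta}\;\vec E\cdot\langle\vec J\rangle .
\end{equation}
Since $M_\Delta-M_N=3/(2\II)=3\delta$, we find
\begin{equation}\label{Dpol}
\DD_D^{\rm (pol)}=-\frac{e\,vR}{M_\Delta-M_N}
=-\frac{c_\sigma}{10\pi}\,e\theta\,\epsilon\,N_c^2m_\pi^4\rho^3R\;p(m_\eta R),
\end{equation}
with relative corrections $O(\rho)$. For $p\to1$ this is the last term in \eqref{main}. It
is of order $N_c^2\lambda^{-3/2}$.

The other contributions proportional to $\epsilon\theta m_\pi^4$ are smaller. A term without
an energy denominator is at most of order $N_c$. If the $\epsilon$ and $\theta$ vertices are
not joined to each other, the Chern--Simons term must supply a $\varphi$ for each. The
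largest such term combines three factors: the isovector nucleon EDM, of order
$N_c\lambda^{-2}$ \cite{NEDM}; the isospin-violating CP-even two-body potential, of order
$\kappa\rho^6\chi\sim\lambda^{-2}$; and $1/\delta\sim N_c$. It is thus of order
$N_c^2\lambda^{-4}$. The one-body term $\epsilon\gamma\Sigma I^3/(8\II)$ plays no role, since
all the states involved have $I^3=0$.

\subsection{Quantizing the nucleons first}

``Approach 2'' of Ref.~\cite{BBG} projects each soliton on the nucleon before binding them,
as in Ref.~\cite{KLY}. This corresponds to $\lambda\gg N_c^2\gg1$, which lies outside the
probe regime. We treat it formally, with the same action and with $m_\eta$ as a small
independent parameter.

The potential of Ref.~\cite{Baldino} has the form $V_C(R)+X_1^{ia}X_2^{ja}T_{ij}$, with
$V_C>0$. Let $T_\parallel$ and $T_\perp$ be the eigenvalues of $T_{ij}$ along and across
$\hat R$. Appendix~\ref{B} shows that $T_\parallel>0$ and $T_\parallel>T_\perp$ for all $R$.

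On nucleon states $X^{ia}\to-\frac13\sigma^i\tau^a$. For spin one the potentials are
\begin{equation}
V^{I=0}_{|K|=1}=V_C-\frac{T_\parallel}{3},\qquad
V^{I=0}_{K=0}=V^{I=0}_{|K|=1}+\frac23(T_\parallel-T_\perp),\qquad
V^{I=1}_{|K|=1}=V^{I=0}_{|K|=1}+\frac49T_\parallel .
\end{equation}
Their differences are of order $N_c/\lambda$, while the centrifugal energy is of order
$1/(N_c\lambda)$. The deuteron therefore again has $K^2=1$, and \eqref{half} and \eqref{D1}
hold.

In partial waves, the tensor operator is $S_{12}=6K^2-4$. Its matrix in the
${}^3S_1$--${}^3D_1$ basis is
$\left(\begin{smallmatrix}0&\sqrt8\\ \sqrt8&-2\end{smallmatrix}\right)$. The eigenvector with
eigenvalue $2$ has D-state probability $P_D=1/3$. So \eqref{D1} is the standard one-body
formula $(1-\frac32P_D)(d_p+d_n)$ at this value of $P_D$.

For $|K|=1$ the isovector perturbation becomes
$H'=(\frac13vK-\frac e4\vec E\cdot\vec R)(\tau_1^3-\tau_2^3)$, and
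$(\tau_1^3-\tau_2^3)^2=4$ on the isosinglet. The radial wave function is concentrated at the
minimum of $V^{I=0}_{|K|=1}$, and we evaluate all quantities there. Closure gives
\begin{equation}
\DD_D^{\rm (pol)}=-\frac{e\,vR}{3\delta},\qquad \delta=\frac49\,T_\parallel .
\end{equation}
The formula is the same as before, with a different gap. In this order of limits it scales
as $e\theta\epsilon\,m_\pi^4\lambda^{-1/2}$.

\section{Conclusion}\label{s6}

The sum of \eqref{D1}, \eqref{Dexc} and \eqref{Dpol} is Eq.~\eqref{main}. It gives the
coefficient of $\theta m_\pi^2$ in the deuteron EDM through relative order $\lambda^{-1/2}$,
and the coefficient of $\epsilon\theta m_\pi^4$ at leading order. The relation
$\DD_D=d_p+d_n$ of Ref.~\cite{BBG} fails already at leading order, by a factor of two, in
both constructions of the deuteron.

With the estimates $\bar m\simeq1.05$ and $\PP\simeq0.30$ of Appendix~\ref{A},
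\begin{equation}\label{num}
\frac{\DD_D}{\DD_0}\simeq
\underbrace{0.35-4.6\,\rho}_{\text{one-body}}
+\underbrace{1.6\,\rho}_{\text{exchange}}
-\underbrace{26\,\epsilon\,\frac{N_c^3m_\pi^2}{\rho^3}}_{\text{polarization}},
\qquad \rho^2\simeq\frac{93}{\lambda}.
\end{equation}
The polarization term dominates when $\epsilon m_\pi^2\gg N_c^{-3}\lambda^{-3/2}$. This is
compatible with \eqref{regime}. It holds, for example, at fixed small $\epsilon$ when $m_\pi$
is comparable to $M_\Delta-M_N\sim1/N_c$. In that limit the deuteron EDM is a two-body
effect, which exceeds the isoscalar nucleon EDM by a factor of order
$\epsilon N_c\lambda^{3/2}$.

These results do not give a controlled number for real QCD. The usual fit
$\lambda=16.63$, $M_{\rm KK}=949$~MeV has $\rho\simeq2.4>R$, so the solitons overlap. Indeed
the terms linear in $\rho$ in \eqref{num} are comparable to the first one already for
$\lambda$ of several thousand. An extrapolation of \eqref{Dpol} alone, with $N_c=3$,
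$m_\pi=135$~MeV, $\epsilon=0.37$ and the factor $p(m_\eta R)\simeq0.35$, gives about
$-10^{-17}\,\theta\,e\cdot$cm. Its parametric dominance therefore need not survive at
$N_c=3$.

A calculation at finite $\lambda$ would require the two-soliton solution in the curved
background. Eq.~\eqref{recip} would still reduce it to a linear response at $\theta=0$, and
Eq.~\eqref{main} gives the limit that it must reproduce.

\appendix

\section{Integrals and sum rules}\label{A}

With $y=r/s$ we have $\alpha=\pi y$. The constant in \eqref{Sigma} is
\begin{equation}
c_\sigma=\int_0^1\frac{y^2(1+\cos\pi y)}{(1-y^2)^{5/2}}\,dy
=\frac\pi3\int_0^1\frac{y^3\sin\pi y}{(1-y^2)^{3/2}}\,dy
=-\frac{\pi^2}{6}\big[\pi J_0(\pi)+J_1(\pi)\big].
\end{equation}
For the last step, write $y^3=y-y(1-y^2)$, integrate the first term by parts, and use
Poisson's integrals for the Bessel functions. The value $1.104$ agrees with Ref.~\cite{HHH}.

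The constant in \eqref{DeltaN} is
\begin{equation}
c_0=\int_0^1\frac{y^2(3y^2-1)}{(1-y^2)^2}(1+\cos\pi y)\,dy=2K_2-5K_1+3,\qquad
K_n=\int_0^1\frac{1+\cos\pi y}{(1-y^2)^n}\,dy .
\end{equation}
Partial fractions give $K_1=\frac12{\rm Cin}(2\pi)$ and
$K_2=\frac\pi4{\rm Si}(2\pi)+\frac12K_1$, where
${\rm Cin}(x)=\int_0^x(1-\cos t)\,dt/t$. Hence
\begin{equation}
c_0=3+\frac\pi2\,{\rm Si}(2\pi)-2\,{\rm Cin}(2\pi)\simeq0.352 .
\end{equation}

Let $\mathcal L=-h^{-1}\de_zk\de_z$. The $w_n$ are the terms of the mode expansion of
$F=1/(hk)=k^{-2/3}$ at $z=0$. The function $\mathcal LF$ is normalizable, and
$\mathcal L^{-1}F=\frac12(\pi^2/4-\arctan^2z)$. Evaluating $\mathcal L^{-1}F$, $F$ and
$\mathcal LF$ at $z=0$ gives the exact sum rules
\begin{equation}
\sum_n\frac{w_n}{m_n^2}=\frac{\pi^2}{8},\qquad \sum_nw_n=1,\qquad
\sum_nw_nm_n^2=\frac43 .
\end{equation}

For an estimate we saturate them with the three lowest modes, whose squared masses are
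$0.669$, $2.87$ and $6.59$ \cite{SS}. This gives $w_n\simeq0.78,\ 0.17,\ 0.05$, and so
$\bar m\simeq1.05$ and $\PP(2.059)\simeq0.30$. A single mode, fixed by the first sum rule,
gives $\PP\simeq0.29$. The truncation is used only for these decimal values.

\section{Sign of the tensor force}\label{B}

The potential in Eq.~(3.17) of Ref.~\cite{Baldino} has
$T_{ij}=C(\de_i\de_j-\delta_{ij}\nabla^2)\mathcal H$, with a constant $C>0$ and
\begin{equation}
\mathcal H(R)=\sum_{\pi,\ \rm axial}\phi_n(0)^2\,\frac{e^{-m_nR}}{4\pi R}
-\sum_{\rm vector}\psi_n(0)^2\,\frac{e^{-m_nR}}{4\pi R}.
\end{equation}
Here $\phi_n=\psi_n'/m_n$ for the modes $\psi_n$ that are odd in $z$, and
$\phi_0=1/(\sqrt\pi\,k)$ for the pion. Thus
\begin{equation}\label{TT}
T_\parallel=-\frac{2C\mathcal H'}{R},\qquad
T_\parallel-T_\perp=CR\Big(\frac{\mathcal H'}{R}\Big)' .
\end{equation}

Introduce the coordinate $\ell$ by $d\ell=k^{-2/3}dz$. It ranges over a finite interval. The
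functions $k^{1/6}\psi_n$ and $k^{5/6}\phi_n$ are the normalized Dirichlet eigenfunctions of
the operators
\begin{equation}
-\de_\ell^2+W^2\pm\frac{dW}{d\ell},\qquad W=\frac z3\,k^{-1/3},\qquad
\frac{dW}{d\ell}=\frac{3+z^2}{9\,k^{2/3}}>0 ,
\end{equation}
with the upper and lower sign respectively. Let $\mathcal K_\pm(t)$ be their heat kernels at
the origin. The first potential is strictly larger than the second, so the Feynman--Kac
formula gives $\mathcal K_-(t)>\mathcal K_+(t)$ for all $t>0$. The heat-kernel
representation of the Yukawa function gives
\begin{equation}
\mathcal H(R)=\int_0^\infty\frac{dt}{(4\pi t)^{3/2}}\,e^{-R^2/4t}\,
\big[\mathcal K_-(t)-\mathcal K_+(t)\big].
\end{equation}
So $\mathcal H$ is a positive superposition of Gaussians. Each Gaussian makes both
expressions in \eqref{TT} positive, which proves $T_\parallel>0$ and $T_\parallel>T_\perp$.

\begin{thebibliography}{99}
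\small
\bibitem{review} J.~de Vries, arXiv:2607.01443.
\bibitem{Lebedev} O.~Lebedev, K.~A.~Olive, M.~Pospelov and A.~Ritz, arXiv:hep-ph/0402023.
\bibitem{Liu} C.-P.~Liu and R.~G.~E.~Timmermans, arXiv:nucl-th/0408060.
\bibitem{deVries} J.~de Vries et al., arXiv:1109.3604.
\bibitem{Bsaisou} J.~Bsaisou et al., arXiv:1209.6306.
\bibitem{Witten} E.~Witten, arXiv:hep-th/9803131.
\bibitem{SS} T.~Sakai and S.~Sugimoto, arXiv:hep-th/0412141 and arXiv:hep-th/0507073.
\bibitem{Hata} H.~Hata, T.~Sakai, S.~Sugimoto and S.~Yamato, arXiv:hep-th/0701280.
\bibitem{HSS} K.~Hashimoto, T.~Sakai and S.~Sugimoto, arXiv:0806.3122.
\bibitem{BS} S.~Bolognesi and P.~Sutcliffe, arXiv:1309.1396.
\bibitem{Baldino} S.~Baldino, S.~Bolognesi, S.~B.~Gudnason and D.~Koksal, arXiv:1703.08695.
\bibitem{NEDM} L.~Bartolini, F.~Bigazzi, S.~Bolognesi, A.~L.~Cotrone and A.~Manenti,
arXiv:1609.09513 and arXiv:1611.00048.
\bibitem{BBG} L.~Bartolini, S.~Bolognesi and S.~B.~Gudnason, arXiv:1912.01641.
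\bibitem{HHH} K.~Hashimoto, T.~Hirayama and D.~K.~Hong, arXiv:0906.0402.
\bibitem{BN} F.~Bigazzi and P.~Niro, arXiv:1803.05202.
\bibitem{massive} S.~Baldino et al., arXiv:2102.00680; L.~Bartolini et al., arXiv:2312.15404.
\bibitem{Samart} D.~Samart, C.~Schat, M.~R.~Schindler and D.~R.~Phillips, arXiv:1604.01437.
\bibitem{LMS} R.~A.~Leese, N.~S.~Manton and B.~J.~Schroers, arXiv:hep-ph/9502405.
\bibitem{Forest} J.~L.~Forest et al., arXiv:nucl-th/9603035.
\bibitem{BC} W.~Broniowski and T.~D.~Cohen, arXiv:hep-ph/9208256.
\bibitem{AK} O.~Aharony and D.~Kutasov, Phys.\ Rev.\ D {\bf 78} (2008) 026005;
K.~Hashimoto, T.~Hirayama, F.-L.~Lin and H.-U.~Yee, JHEP {\bf 07} (2008) 089.
\bibitem{tHooft} G.~'t Hooft, Phys.\ Rev.\ D {\bf 14} (1976) 3432.
\bibitem{KLY} Y.~Kim, S.~Lee and P.~Yi, arXiv:0902.4048.
\end{thebibliography}

\end{document}
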